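\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{T:main}}
\newtheorem*{thmcrit}{Theorem~\ref{T:criteria}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\oFq}{\overline{\mathbb{F}}_q}
\newcommand{\CI}{\mathbb{C}_\infty}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TTs}{\mathbb{T}_s}
\newcommand{\Tth}{\mathbb{T}_s\{z/\theta\}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ut}{\underline{t}_s}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\GL}{GL}
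\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A short proof of the de Rham isomorphism]{A short proof of the de Rham isomorphism \\ for Drinfeld modules over Tate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G09; Secondary 12H10, 12J27}

\begin{abstract}
Gezmi\c{s} and Papanikolas showed that the de Rham map of a Drinfeld module over a Tate algebra is an isomorphism when the leading coefficient is a unit and the period lattice is free of full rank. We give a short, self-contained proof. It rests on the fact that a nonzero closed subspace stable under Frobenius twisting contains a nonzero fixed vector. The same fact allows us to remove the freeness assumption from their uniformizability criteria.
\end{abstract}

\keywords{Drinfeld modules, Tate algebras, de Rham map, Frobenius difference equations}

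\maketitle

\section{Introduction}

\subsection{Background}
The de Rham map of a Drinfeld module records its periods and quasi-periods. Over $\CI$ the theory is due to Anderson, Deligne, Gekeler, and Yu, and there are two classical proofs that this map is bijective. One is Gekeler's~\cite[Thm.~5.14]{Gekeler89}. The other is Anderson's, which uses generating functions (see \cite[\S 1.5]{Goss94}, \cite[\S 4.2]{Pellarin08}). Gezmi\c{s} and Papanikolas~\cite{GP19} extended the theorem to the Drinfeld modules over Tate algebras of Angl\`es, Pellarin, and Tavares Ribeiro~\cite{APT16}.

The hard step in this extension is to invert a matrix $\Upsilon$ of Anderson generating functions over a Tate algebra in several variables. For modules over $\CI$, where there is only one variable, this step has since been revisited in \cite{KP23} and \cite[Prop.~4.3.10]{NP21}, but in several variables we know of no proof other than that of~\cite{GP19}. Here we invert $\Upsilon$ by a single fixed-vector argument, and obtain a short proof of the theorem from the definitions.

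\subsection{The de Rham isomorphism} \label{SS:intro}
Let $A=\Fq[\theta]$, and let $\TTs$ be the Tate algebra over $\CI$ in the variables $\ut=(t_1,\dots,t_s)$. Raising coefficients to the $q$-th power defines an automorphism $\tau$ of $\TTs$. We write $f^{(n)}=\tau^n(f)$, and multiply in $\TTs[\tau]\subseteq\TTs[[\tau]]$ according to $\tau f=f^{(1)}\tau$. A \emph{Drinfeld $A[\ut]$-module of rank $r\geqslant1$} is a homomorphism of $\Fq[\ut]$-algebras $\phi\colon A[\ut]\to\TTs[\tau]$ with
\begin{equation} \label{E:phi}
 \phi_\theta=\theta+A_1\tau+\dots+A_r\tau^r,\qquad A_r\neq0.
\end{equation}
Its exponential is the series $\exp_\phi=\sum_{n\geqslant0}\alpha_n\tau^n$ with $\alpha_0=1$ and $\exp_\phi\theta=\phi_\theta\exp_\phi$. The kernel of $\exp_\phi$ on $\TTs$ is an $A[\ut]$-module, the \emph{period lattice} $\Lambda_\phi$.

A \emph{biderivation} is an $\Fq[\ut]$-linear map $\eta\colon A[\ut]\to\tau\TTs[\tau]$ with $\eta_{ab}=a\eta_b+\eta_a\phi_b$. It is \emph{strictly inner} if it has the form $\eta_a=m\phi_a-am$ with $m\in\tau\TTs[\tau]$. The biderivations form a left $\TTs$-module $\Der(\phi)$, whose quotient by the strictly inner ones is denoted $H^*_{\DR}(\phi)$. The \emph{quasi-periodic operator} of $\eta$ is the series $F_\eta\in\tau\TTs[[\tau]]$ determined by
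\begin{equation} \label{E:F}
 F_\eta\theta-\theta F_\eta=\eta_\theta\exp_\phi.
\end{equation}
The product rule then gives $F_\eta a-aF_\eta=\eta_a\exp_\phi$ for all $a\in A[\ut]$. The result to be proved is the main theorem of~\cite{GP19}.

\begin{thmmain}[Gezmi\c{s}--Papanikolas]
Let $\phi$ be as in \eqref{E:phi}. Assume that \textup{(i)}~$A_r\in\TTs^\times$ and \textup{(ii)}~$\Lambda_\phi$ is free of rank $r$ over $A[\ut]$. Then the de Rham map
\[
 \DR\colon H^*_{\DR}(\phi)\to\Hom_{A[\ut]}(\Lambda_\phi,\TTs),\qquad[\eta]\mapsto F_\eta|_{\Lambda_\phi},
\]
is an isomorphism of left $\TTs$-modules.
\end{thmmain}

Like~\cite{GP19}, we follow Anderson's plan. A basis of $\Lambda_\phi$ gives a matrix $\Upsilon$ over the Tate algebra $\TT$ in $\ut$ and one more variable $z$. Its columns are a basis of solutions of a $\tau$-difference equation, and $\Upsilon^{(1)}|_{z=\theta}$ represents $\DR$. The two proofs differ in how they show that $\Upsilon\in\GL_r(\TT)$.

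In \cite[\S 6]{GP19} the determinant is first shown to be nonzero. Anderson--Thakur elements then express it as a unit times a polynomial $\gamma\in\Fq[\ut,z]$. Next the invariants of an auxiliary Frobenius module are computed. Finally a nonconstant $\gamma$ is ruled out by multivariable division, a limit of twists, and a trace from a finite field.

We instead embed $\TT$ in a complete field $\KK$, in which it has a closed $\tau$-stable complement~$\PP$ of ``polar parts.'' The space
\[
 \{c\in\PP^r\mid\Upsilon c\in\TT^r\}
\]
is closed and $\tau$-stable. It has no nonzero fixed vector, because the columns of $\Upsilon$ are a basis of solutions, and so it is zero by Lemma~\ref{L:fixed}. This shows at once that $\Upsilon^{-1}$ exists and that it has no polar part, and it replaces all four steps above.

\subsection{Uniformizability criteria}
One calls $\phi$ \emph{uniformizable} if $\exp_\phi$ maps $\TTs$ onto itself. The criteria of \cite[\S 7]{GP19} assume in advance that $\Lambda_\phi$ is free and finitely generated. With our method this assumption can be dropped. (Rigid analytic trivializations are recalled in \S\ref{SS:criteria}.)

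\begin{thmcrit}
For $\phi$ as in \eqref{E:phi} with $A_r\in\TTs^\times$, each of these conditions implies the others:
\begin{enumerate}
\item[(a)] $\Lambda_\phi\cong A[\ut]^r$;
\item[(b)] $\phi$ admits a rigid analytic trivialization;
\item[(c)] $\DR$ is bijective;
\item[(d)] $\phi$ is uniformizable;
\item[(e)] $\Lambda_\phi$ contains $r$ elements linearly independent over $A[\ut]$.
\end{enumerate}
\end{thmcrit}

\begin{remark}
It is left open in \cite[\S 1.3]{GP19} whether a uniformizable $\phi$ can have a period lattice that is not free. By Theorem~\ref{T:criteria}, it cannot when $A_r\in\TTs^\times$.
\end{remark}

\subsection{Outline of the paper}
The fixed-vector argument is in \S\ref{S:prelim}. In \S\S\ref{S:Drinfeld}--\ref{S:DR} we prove the standard facts that we need about generating functions and biderivations, and in \S\ref{S:proof} we deduce Theorem~\ref{T:main}. Up to that point, references serve only as attribution. Theorem~\ref{T:criteria}, which plays no role in the main proof, is treated in \S\ref{S:criteria}.

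\section{Notation and preliminaries} \label{S:prelim}

\subsection{Table of notation}
We work with the following rings.

\medskip
\noindent
\begin{tabular}{l@{\hspace{5pt}$=$\hspace{5pt}}p{3.9truein}}
$\CI$ & the completed algebraic closure of $\Fq((1/\theta))$, with $|\theta|=q$.\\
$R$, $Q$ & $\Fq[\ut,z]$ and its fraction field $\Fq(\ut,z)$.\\
$\TTs$, $\TT$ & the rings of series in $\CI[[\ut]]$, respectively $\CI[[\ut,z]]$, whose coefficients tend to $0$.\\
$\KK$ & the completion of the fraction field of $\TT$ for the Gauss norm.\\
$\Tth$ & the ring of $\sum a_nz^n\in\TT$ with $a_n\in\TTs$ and $q^n\norm{a_n}\to0$.
\end{tabular}

\subsection{Tate algebras and polar parts} \label{SS:polar}
The Gauss norm $\norm{f}$ of $f\in\TT$ is the largest absolute value of a coefficient. It is multiplicative, and $\norm{f^{(1)}}=\norm{f}^q$, so both the norm and $\tau$ extend to $\KK$. Vectors are columns unless we say otherwise. They carry the maximum norm and are twisted entrywise, as are matrices. The ring $\Tth$ is complete for the norm $\max_n q^n\norm{a_n}$, and setting $z=\theta$ is a continuous ring homomorphism $\Tth\to\TTs$.

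\begin{lemma}[{cf.~\cite[\S 2]{Demeslay14}, \cite[\S 2]{GM21}}] \label{L:basis}
Let $\mathcal{B}$ be any $\Fq$-basis of $Q^n$. Every $v\in\KK^n$ is uniquely a sum $\sum_{b\in\mathcal{B}}v_bb$ with $v_b\in\CI$ tending to $0$, and $\norm{v}=\max_b|v_b|$.
\end{lemma}

\begin{proof}
The residue field of $\CI$ is represented by its subfield $\oFq$, so that of $\KK$ is represented by its subfield $\oFq(\ut,z)=\oFq\otimes_{\Fq}Q$. As $\mathcal{B}$ stays linearly independent over $\oFq$, the norm formula holds for all such sums. It remains to see that the closure $E$ of the ring $\CI\cdot Q$ is all of $\KK$. A nonzero element of $E$ has the form $cu(1-x)$, with $c\in\CI^\times$, $u\in\oFq(\ut,z)^\times$, and $x\in E$ of norm less than $1$. By the geometric series it is invertible in $E$. Thus $E$ is a complete field containing $\TT$, and $E=\KK$.
\end{proof}

In these coordinates $\tau$ acts by $(v_b)\mapsto(v_b^q)$, so its set of fixed vectors in $\KK^n$ is $Q^n$. Now extend the monomials of $R$ to an $\Fq$-basis of $Q$, and let $\PP$ be the closed $\CI$-span of the added elements. Then
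\begin{equation} \label{E:polar}
 \KK=\TT\oplus\PP,\qquad\tau(\PP)\subseteq\PP,\qquad\TT\cap Q=R.
\end{equation}

\subsection{$\tau$-difference equations}
The next proof combines two known devices. One is Artin's argument with a shortest linear relation. The other is passage to a limit of twists, as in \cite[Prop.~3.3.9]{P08} and \cite[\S 6.2]{GP19}.

\begin{lemma} \label{L:fixed}
Let $N\subseteq\KK^n$ be a nonzero closed $\CI$-subspace with $\tau(N)\subseteq N$. Then $N$ contains a nonzero vector fixed by $\tau$.
\end{lemma}

\begin{proof}
Use the coordinates of Lemma~\ref{L:basis}. Among the vectors of norm $1$ in $N$, choose $v$ with the fewest coordinates of absolute value $1$, and scale it so that some $v_b=1$. The vector $v^{(1)}-v\in N$ has norm at most $1$ and has fewer such coordinates. Hence $\norm{v^{(1)}-v}<1$. Since $\norm{v^{(k+1)}-v^{(k)}}=\norm{v^{(1)}-v}^{q^k}$, the twists $v^{(k)}$ converge in $N$. Their limit is fixed by $\tau$, and its $b$-coordinate is $1$.
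\end{proof}

For $B\in\Mat_r(\TT)$ consider the $R$-module
\[
 \Sol(B)=\{v\in\TT^r\mid v=Bv^{(1)}\}.
\]
Results like the following are well known in one variable (see \cite[\S 2]{And86}, \cite[\S 4]{BH07}, \cite[Prop.~3.3.9]{P08}).

\begin{proposition} \label{P:invertible}
If the columns of $\Upsilon\in\Mat_r(\TT)$ form an $R$-basis of $\Sol(B)$, then $\Upsilon\in\GL_r(\TT)$.
\end{proposition}

\begin{proof}
From $\Upsilon=B\Upsilon^{(1)}$ we get
\begin{equation} \label{E:intertwine}
 \Upsilon c^{(1)}=B(\Upsilon c)^{(1)},\qquad c\in\KK^r.
\end{equation}
So the closed $\CI$-subspace $N=\{c\in\PP^r\mid\Upsilon c\in\TT^r\}$ satisfies $\tau(N)\subseteq N$. Let $c\in N$ be fixed by $\tau$. Then $c\in Q^r$, and $\Upsilon c\in\Sol(B)=\Upsilon R^r$ by \eqref{E:intertwine}. The columns of $\Upsilon$ are independent over $R$, hence over $Q$, so $c\in R^r\cap\PP^r=0$. Lemma~\ref{L:fixed} now gives $N=0$.

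By \eqref{E:polar}, this means that every $c\in\KK^r$ with $\Upsilon c\in\TT^r$ lies in $\TT^r$. In particular the kernel of $\Upsilon$ is a $\KK$-subspace contained in $\TT^r$, and it is zero because $\TT\neq\KK$. Thus $\Upsilon^{-1}$ exists over $\KK$. Each of its columns $c$ has $\Upsilon c\in\TT^r$, and so lies in $\TT^r$.
\end{proof}

\section{Drinfeld modules over Tate algebras} \label{S:Drinfeld}

\subsection{The exponential}
Fix $\phi$ as in \eqref{E:phi}. Call $\sum c_n\tau^n\in\TTs[[\tau]]$ \emph{entire} if $\norm{c_n}^{1/q^n}\to0$. An entire series defines a continuous $R$-linear operator on $\TT$ that preserves $\TTs$. Its product with a twisted polynomial, on either side, is entire and acts as the composite.

\begin{lemma}[{cf.~\cite[Prop.~2.1.4]{And86}, \cite[\S 3]{GP19}}] \label{L:exp}
The series $\exp_\phi$ is entire, and it maps every sufficiently small ball about $0$ in $\TTs$ isometrically onto itself.
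\end{lemma}

\begin{proof}
The defining equation is the recursion $(\theta^{q^n}-\theta)\alpha_n=\sum_{j=1}^rA_j\alpha_{n-j}^{(j)}$ for $n\geqslant1$, where $\alpha_k=0$ for $k<0$. With $\rho_n=\norm{\alpha_n}^{1/q^n}$ and $M=\max_j\norm{A_j}$, it gives
\[
 \rho_n\leqslant q^{-1}M^{1/q^n}\max(\rho_{n-1},\dots,\rho_{n-r}).
\]
The factor in front tends to $1/q$, so $\rho_n\to0$. On a small ball we therefore have $\norm{x-\exp_\phi(x)}\leqslant\sup_n\norm{\alpha_n}\cdot\norm{x}^q\leqslant\norm{x}/2$. There the additive map $\exp_\phi$ is an isometry, with inverse $\sum_{k\geqslant0}(1-\exp_\phi)^k$.
\end{proof}

\subsection{Anderson generating functions}
Note that $\theta-z\in\TT^\times$. The \emph{Anderson generating function} of $\xi\in\TTs$ is
\begin{equation} \label{E:AGF}
 f_\xi=\exp_\phi\biggl(\frac{\xi}{\theta-z}\biggr)
 =\sum_{n\geqslant0}\exp_\phi\biggl(\frac{\xi}{\theta^{n+1}}\biggr)z^n
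 =\sum_{n\geqslant0}\frac{\alpha_n\xi^{(n)}}{\theta^{q^n}-z}\in\TT
\end{equation}
(for these expressions see \cite[\S 3.2]{And86}, \cite{APT16}, \cite[\S 4.2]{Pellarin08}). Applying $\exp_\phi$ to the identity $\theta\xi/(\theta-z)=z\xi/(\theta-z)+\xi$ gives
\begin{equation} \label{E:AGFeq}
 \phi_\theta(f_\xi)=f_{\theta\xi}=zf_\xi+\exp_\phi(\xi).
\end{equation}
The converse is proved by Anderson's argument with division sequences (cf.~\cite[\S 4.3]{GP19}).

\begin{lemma} \label{L:AGF}
Let $g\in\TT$ and $h\in\TTs$ satisfy $\phi_\theta(g)=zg+h$. Then $g=f_\xi$ for a unique $\xi\in\TTs$, and $\exp_\phi(\xi)=h$.
\end{lemma}

\begin{proof}
Write $g=\sum g_nz^n$, so that $g_n\to0$ in $\TTs$ and $\phi_\theta(g_{n+1})=g_n$. By Lemma~\ref{L:exp}, for large $n$ we have $g_n=\exp_\phi(x_n)$ with $x_n\to0$. Since $\exp_\phi$ is injective near $0$, we get $\theta x_{n+1}=x_n$ for large $n$. So there is $\xi$ with $g_n=\exp_\phi(\xi/\theta^{n+1})$ for large $n$, and the same injectivity makes $\xi$ unique. Applying $\phi_\theta$ repeatedly gives this equality for all $n\geqslant0$. Hence $g=f_\xi$, and $\exp_\phi(\xi)=h$ by \eqref{E:AGFeq}.
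\end{proof}

From now on let
\begin{equation} \label{E:B}
 B=\begin{bmatrix}
 \frac{A_1}{z-\theta}&\cdots&\frac{A_{r-1}}{z-\theta}&\frac{A_r}{z-\theta}\\
 1&&&0\\
 &\ddots&&\vdots\\
 &&1&0
 \end{bmatrix},\qquad
 v_\lambda=\begin{bmatrix}f_\lambda\\ f_\lambda^{(1)}\\ \vdots\\ f_\lambda^{(r-1)}\end{bmatrix}.
\end{equation}

\begin{proposition} \label{P:periods}
Identify $A[\ut]$ with $R$ by $\theta\mapsto z$. Then $\lambda\mapsto v_\lambda$ is an isomorphism of modules $\Lambda_\phi\to\Sol(B)$.
\end{proposition}

\begin{proof}
The equation $v=Bv^{(1)}$ says that $v=(g,g^{(1)},\dots,g^{(r-1)})^{\tr}$ with $\phi_\theta(g)=zg$. So the map is a bijection by \eqref{E:AGFeq} and Lemma~\ref{L:AGF}. It is $\Fq[\ut]$-linear, and $v_{\theta\lambda}=zv_\lambda$ for $\lambda\in\Lambda_\phi$ by \eqref{E:AGFeq}.
\end{proof}

\section{The de Rham isomorphism} \label{S:DR}

The computations in this section are the usual ones (cf.~\cite[\S 2]{Gekeler89}, \cite[\S 5]{GP19}, \cite[\S 4.2]{Pellarin08}).

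\subsection{Biderivations}
The map $\eta\mapsto\eta_\theta$ is a $\TTs$-linear isomorphism $\Der(\phi)\to\tau\TTs[\tau]$. Indeed, the product rule forces $\eta_{\theta^n}=\sum_{i+j=n-1}\theta^i\eta_\theta\phi_\theta^j$, and this formula defines a biderivation for any choice of $\eta_\theta$. For $j\geqslant1$ let $\delta^j$ be the biderivation with $\delta^j_\theta=\tau^j$.

\begin{lemma} \label{L:generate}
If $A_r\in\TTs^\times$, then the classes of $\delta^1,\dots,\delta^r$ generate $H^*_{\DR}(\phi)$.
\end{lemma}

\begin{proof}
For $k\geqslant1$, the twisted polynomial $\tau^k\phi_\theta-\theta\tau^k$ corresponds to a strictly inner biderivation. It has degree $r+k$, and its leading coefficient $A_r^{(k)}$ is a unit. Subtracting multiples of these reduces any $\eta_\theta$ to degree at most $r$.
\end{proof}

\subsection{Quasi-periodic operators}
If $\eta_\theta\exp_\phi=\sum_{n\geqslant1}c_n\tau^n$, then the unique solution of \eqref{E:F} is
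\begin{equation} \label{E:Fformula}
 F_\eta=\sum_{n\geqslant1}\frac{c_n}{\theta^{q^n}-\theta}\,\tau^n.
\end{equation}
It is entire and depends $\TTs$-linearly on $\eta$. By \eqref{E:F}, its restriction to $\Lambda_\phi$ is $A[\ut]$-linear. If $\eta_\theta=m\phi_\theta-\theta m$ with $m\in\tau\TTs[\tau]$, then $F_\eta=m\exp_\phi$, which vanishes on $\Lambda_\phi$. Thus $\DR$ is well defined and $\TTs$-linear.

\begin{lemma} \label{L:quasi}
For $j\geqslant1$ and $\lambda\in\TTs$ we have $f_\lambda^{(j)}\in\Tth$ and $f_\lambda^{(j)}|_{z=\theta}=F_{\delta^j}(\lambda)$.
\end{lemma}

\begin{proof}
By \eqref{E:AGF}, $f_\lambda^{(j)}=\sum_{n\geqslant0}\alpha_n^{(j)}\lambda^{(n+j)}/(\theta^{q^{n+j}}-z)$. The numerators tend to $0$, and each $1/(\theta^{q^{n+j}}-z)$ lies in the unit ball of $\Tth$. So the sum converges in $\Tth$. Setting $z=\theta$ gives $F_{\delta^j}(\lambda)$ by \eqref{E:Fformula}.
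\end{proof}

\begin{theorem}[Gezmi\c{s}--Papanikolas~\cite{GP19}] \label{T:main}
Let $\phi$ be as in \eqref{E:phi}. Assume that \textup{(i)}~$A_r\in\TTs^\times$ and \textup{(ii)}~$\Lambda_\phi$ is free of rank $r$ over $A[\ut]$. Then $\DR\colon H^*_{\DR}(\phi)\to\Hom_{A[\ut]}(\Lambda_\phi,\TTs)$ is an isomorphism of left $\TTs$-modules.
\end{theorem}

\section{Proof of the de Rham isomorphism} \label{S:proof}

\subsection{The matrix $\Upsilon$} \label{SS:Upsilon}
Let $\lambda_1,\dots,\lambda_r$ be an $A[\ut]$-basis of $\Lambda_\phi$, and let $\Upsilon$ be the matrix with columns $v_{\lambda_1},\dots,v_{\lambda_r}$. Propositions~\ref{P:periods} and~\ref{P:invertible} give $\Upsilon\in\GL_r(\TT)$. To reach the point $z=\theta$ we use the familiar product of Anderson and Thakur~\cite[\S 2.5]{AT90}.

\begin{proposition} \label{P:theta}
We have $\Upsilon^{(1)}\in\GL_r(\Tth)$.
\end{proposition}

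\begin{proof}
The entries of $\Upsilon^{(1)}$ lie in $\Tth$ by Lemma~\ref{L:quasi}. Put
\[
 W=\det\Upsilon\in\TT^\times,\qquad w=W|_{z=0}\in\TTs^\times,\qquad G=\prod_{n\geqslant0}\bigl(1-z/\theta^{q^n}\bigr)\in\TT^\times.
\]
We have $W/W^{(1)}=\det B=(-1)^rA_r/(\theta-z)$, and hence $w/w^{(1)}=(-1)^rA_r/\theta$. Also $G/G^{(1)}=1-z/\theta$. So the unit $GW/w$ and its inverse are fixed by $\tau$, which places $GW/w$ in $R^\times=\Fq^\times$. Its value at $z=0$ is $1$. Therefore
\[
 G^{(1)}\det\Upsilon^{(1)}=w^{(1)}\in\TTs^\times.
\]
Since $G^{(1)}\in\Tth$, it follows that $\det\Upsilon^{(1)}$ is a unit of that ring.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Set $z=\theta$ in Proposition~\ref{P:theta}. By Lemma~\ref{L:quasi}, the matrix $\bigl(F_{\delta^j}(\lambda_i)\bigr)_{1\leqslant j,i\leqslant r}$ lies in $\GL_r(\TTs)$. So $\DR$ carries $[\delta^1],\dots,[\delta^r]$ to a basis of $\Hom_{A[\ut]}(\Lambda_\phi,\TTs)\cong\TTs^r$. These classes generate $H^*_{\DR}(\phi)$ by Lemma~\ref{L:generate}, and hence $\DR$ is bijective.
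\end{proof}

\begin{remark}
The proof of Proposition~\ref{P:theta} uses only hypothesis (ii), and it shows that $A_r=(-1)^r\theta w/w^{(1)}$. Thus (i) is a consequence of (ii).
\end{remark}

\section{Uniformizability criteria} \label{S:criteria}

In this section $A_r\in\TTs^\times$, so that the matrix $B$ of \eqref{E:B} lies in $\GL_r(\TT)$. We use two classical theorems. By Quillen and Suslin, finitely generated projective modules over a polynomial ring over a field are free \cite[Thm.~XXI.3.7]{Lang}. By Drinfeld, the period lattice of a Drinfeld $A$-module of rank $r$ over $\CI$ is free of rank $r$ over $A$ \cite[\S 4.6]{Goss}.

\subsection{Freeness of the solution module}
For an $\Fq$-subspace $V\subseteq Q^n$, let $\widehat V$ be its closed $\CI$-span in $\KK^n$. By Lemma~\ref{L:basis}, the fixed vectors of $\widehat V$ are the elements of $V$. If $N\subseteq\KK^n$ is a closed $\tau$-stable $\CI$-subspace and $N^\tau=N\cap Q^n$, then
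\begin{equation} \label{E:descent}
 N=\widehat{N^\tau}.
\end{equation}
To see this, write $Q^n=N^\tau\oplus V$. Then $N=\widehat{N^\tau}\oplus(N\cap\widehat V)$, and the second summand is zero by Lemma~\ref{L:fixed}.

\begin{proposition} \label{P:free}
If $\Sol(B)$ contains $r$ vectors linearly independent over $R$, then it is free of rank $r$.
\end{proposition}

\begin{proof}
Let $Y$ have these vectors as columns, so that \eqref{E:intertwine} holds for $Y$. The kernel of $Y$ on $\KK^r$ is closed and $\tau$-stable, and it meets $Q^r$ in $0$. Hence $Y\in\GL_r(\KK)$ by Lemma~\ref{L:fixed}.

Let $N$ be the $\TT$-span of the columns of $Y^{-1}$, and $L$ the $\TT$-span of the rows of $Y$. Both are closed, being images of $\TT^r$ under invertible matrices. Both are $\tau$-stable, since $(Y^{-1})^{(1)}=Y^{-1}B$ and $Y^{(1)}=B^{-1}Y$. By \eqref{E:intertwine}, $Y$ maps $N^\tau$ isomorphically onto $\Sol(B)$.

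Let $V\subseteq\Mat_r(Q)$ be the $\Fq$-span of the products $cd$ with $c\in N^\tau$ and $d\in L^\tau$. By \eqref{E:descent} for $N$ and $L$, the identity matrix $Y^{-1}Y$ lies in $\widehat V$. It is fixed by $\tau$, so it lies in $V$ and is a finite sum $\sum_kc_kd_k$ of such products. Every $c\in N^\tau$ then satisfies $c=\sum_kc_k(d_kc)$, with $d_kc\in\TT\cap Q=R$. Thus $N^\tau$ is finitely generated and projective, hence free. Its rank is $r$, because $R^r\subseteq N^\tau\subseteq Q^r$.
\end{proof}

\subsection{The criteria} \label{SS:criteria}
Let $\Phi\in\Mat_r(\TTs[z])$ have entries $1$ on the superdiagonal, last row
\[
 \bigl(z-\theta,\,-A_1^{(-1)},\,\dots,\,-A_{r-1}^{(1-r)}\bigr)\big/A_r^{(-r)},
\]
and zeros elsewhere. As in \cite[\S 4.5]{GP19}, a \emph{rigid analytic trivialization} of $\phi$ is a matrix $\Psi\in\GL_r(\Tth)$ with $\Psi^{(-1)}=\Phi\Psi$.

\begin{theorem} \label{T:criteria}
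For $\phi$ as in \eqref{E:phi} with $A_r\in\TTs^\times$, each of these conditions implies the others:
\begin{enumerate}
\item[(a)] $\Lambda_\phi\cong A[\ut]^r$;
\item[(b)] $\phi$ admits a rigid analytic trivialization;
\item[(c)] $\DR$ is bijective;
\item[(d)] $\phi$ is uniformizable;
\item[(e)] $\Lambda_\phi$ contains $r$ elements linearly independent over $A[\ut]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{P:periods} and~\ref{P:free} give (e)$\Rightarrow$(a). We place each of the other conditions between (a) and (e).

\emph{Condition} (b). Following \cite[\S 3.4]{CP12}, let $C=\bigl(A_{i+j-1}^{(1-j)}\bigr)_{i,j}\in\GL_r(\TTs)$, where $A_k=0$ for $k>r$. Multiplying out shows that $B^{\tr}C^{(-1)}\Phi=C$. The substitution $\Psi^{-1}=(Y^{(1)})^{\tr}C$, a bijection of $\GL_r(\TT)$, therefore turns the equation $\Psi^{(-1)}=\Phi\Psi$ into $Y=BY^{(1)}$. Given (a), take $Y=\Upsilon$; then $\Psi\in\GL_r(\Tth)$ by Proposition~\ref{P:theta}. Given (b), the columns of $Y$ are independent elements of $\Sol(B)$, and Proposition~\ref{P:periods} yields (e).

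\emph{Condition} (c). Theorem~\ref{T:main} is the implication (a)$\Rightarrow$(c). If (e) fails, then evaluation on a maximal independent subset of $\Lambda_\phi$ embeds $\Hom_{A[\ut]}(\Lambda_\phi,\TTs)$ in $\TTs^m$ with $m<r$. But $[\delta^1],\dots,[\delta^r]$ are independent, since $\deg_\tau\eta_\theta>r$ for every nonzero strictly inner $\eta$. So $\DR$ is not injective.

\emph{Condition} (d). The operator $1-\tau$ is surjective on $\TT$: solve $x-x^q=c$ for each coefficient $c$, taking $x=\sum_{n\geqslant0}c^{q^n}$ when $|c|<1$. Given (a) and $h\in\TTs$, we can thus find $y\in\TT^r$ with
\[
 \Upsilon(y-y^{(1)})=\bigl(h/(\theta-z),0,\dots,0\bigr)^{\tr}.
\]
The left side is $v-Bv^{(1)}$ for $v=\Upsilon y$. So the first entry $g$ of $v$ satisfies $\phi_\theta(g)=zg+h$, and $h\in\exp_\phi(\TTs)$ by Lemma~\ref{L:AGF}.

Now assume (d). Setting $\ut=0$ turns $\phi$ into a Drinfeld $A$-module of rank $r$ over $\CI$, and turns $\exp_\phi$ into its exponential. Let $\mu_1,\dots,\mu_r\in\CI$ be an $A$-basis of its periods. Each $\exp_\phi(\mu_i)$ vanishes at $\ut=0$, so by (d) it equals $\sum_kt_k\exp_\phi(\xi_{ik})$ for some $\xi_{ik}\in\TTs$. The elements $\mu_i-\sum_kt_k\xi_{ik}$ then lie in $\Lambda_\phi$. In a nontrivial $A[\ut]$-linear relation among them, the terms of lowest total degree in $\ut$ would give a nontrivial $A$-linear relation among the $\mu_i$. Hence (e) holds.
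\end{proof}

\begin{remark}
In \cite{GP19}, condition (d) also requires the kernel of $\phi_\theta$ on $\TTs$ to be free of rank $r$ over $\Fq[\ut]$. This now follows from uniformizability alone, since $\lambda\mapsto\exp_\phi(\lambda/\theta)$ then identifies $\Lambda_\phi/\theta\Lambda_\phi$ with that kernel.
\end{remark}

\end{document}
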